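\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vrt}{vert}

\begin{document}

\title{\sc The Complexity of Approximating Minimal Triangulations of Convex $3$-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coning from a vertex triangulates a convex $3$-polytope with fewer than twice the minimal number of tetrahedra. We prove that the constant $2$ is optimal unless $P=NP$: for polytopes with $n$ vertices it is NP-hard to achieve even the ratio $2-n^{-1/9}$. The same holds for dissections.
\end{abstract}

\section{Introduction}

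Let $P$ be a convex $d$-polytope, given by the rational coordinates of its vertices. A {\em dissection} of $P$ is a set of $d$-simplices, spanned by vertices of $P$, that cover $P$ and have disjoint interiors. It is a {\em triangulation} if its simplices also meet face to face. Its {\em size} is the number of simplices. This paper determines the best constant factor within which the minimal size can be approximated in polynomial time when $d=3$.

Answering a question of Bern and Eppstein \cite{BE}, Below, De Loera and Richter-Gebert \cite{BDR} proved that it is NP-complete to decide whether a convex $3$-polytope has a triangulation of size at most $K$. The relative gap between their positive and negative instances tends to zero as the instances grow, and their coordinates can be exponentially large.

On the algorithmic side, every triangulation of a $3$-polytope with $n$ vertices has at least $n-3$ tetrahedra, while coning from a vertex gives at most $2n-7$ \cite{EPW}. Chin, Fung and Wang \cite{CFW} improved the resulting ratio from $2$ to $2-\Omega(n^{-1/2})$ for simplicial polytopes. They showed that this is best possible for algorithms that look only at the face lattice. Better ratios are known under restrictions on the vertex degrees \cite{FCP}. For algorithms that may use the coordinates, as far as we know, even a polynomial-time approximation scheme had not been ruled out. We show that one cannot tell the two extreme cases apart.

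\begin{theorem}\label{main}
Let the input be a simplicial convex $3$-polytope $P$ with $n$ vertices.
\begin{enumerate}
\item It is NP-hard to distinguish the case that $P$ has a triangulation of size at most $n+n^{8/9}$ from the case that every dissection of $P$ has size at least $2n-n^{8/9}$.
\item It is NP-hard to approximate the minimal size of a triangulation of $P$, or of a dissection of $P$, within the factor $2-n^{-1/9}$.
\item For every fixed $\varepsilon>0$, approximation within $2-\varepsilon$ is NP-hard even if the coordinates are integers bounded by a polynomial in $n$.
\end{enumerate}
\end{theorem}

The theorem and its proof have the following consequences.

\begin{corollary}\label{coro}
\begin{enumerate}
\item Unless $P=NP$, the best constant ratio achievable in polynomial time for minimal triangulations, and for minimal dissections, of convex $3$-polytopes is exactly $2$.
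\item For fixed $d\ge3$ and $\varepsilon>0$, it is NP-hard to approximate the minimal size of a triangulation of a convex $d$-polytope within $2^{\lfloor (d+1)/4\rfloor}-\varepsilon$. If the dimension is not fixed, every constant ratio is NP-hard.
\item It is NP-complete to decide whether a simplicial convex $3$-polytope has a triangulation containing three prescribed tetrahedra.
\end{enumerate}
\end{corollary}

The proof is a direct transformation from a coloring problem and does not use the PCP theorem. It has three ingredients.

The first is the {\em vertex-edge chain} of \cite{BBDR}, which is also the basic tool of \cite{BDR,CFW}. This is a path $u_0,\dots,u_{m+1}$ on the boundary of $P$, each edge of which forms facets with the same two vertices $a$ and $b$. It costs about $m$ tetrahedra if the edge $(a,b)$ is used, and about $2m$ otherwise. We need a version of this fact that can be summed over many chains.

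\begin{lemma}\label{chain}
Let $P$ be a $3$-polytope with no four vertices coplanar. Let $u_0,\dots,u_{m+1}$ be distinct vertices such that all the triangles $(a,u_j,u_{j+1})$ are facets. Then every dissection of $P$ has at least $m-1$ tetrahedra that contain $a$ and at least two of $u_1,\dots,u_m$.
\end{lemma}

\begin{proof}
The tetrahedra containing $a$ divide the vertex figure at $a$ into triangles. No three vertices of these triangles are collinear, so they form a plane triangulation. The graph induced on $u_1,\dots,u_m$ consists of a path of $m-1$ boundary edges and some number $r$ of interior edges. Let $t_i$ count the triangles with exactly $i$ vertices in this graph. Counting incidences gives $t_2+3t_3=m-1+2r$. The graph has $r$ bounded faces, so $t_3\le r$. Hence $t_2+t_3\ge m-1$.
\end{proof}

To obtain a gap of $2$ we need polytopes in which either all chains are cheap or almost none is. In \cite{BDR} every variable and every clause has its own chains, and the argument shows only that a negative instance spoils one of them. Our second ingredient is a configuration in which just {\em five} prescribed tetrahedra encode a whole instance. As in \cite{RS,BDR}, it is built around Sch\"onhardt's twisted prism \cite{Sch}. We use a single prism, twisted so that it leaves no slack. Every dissection of it then defines a divergence-free vector field on its base, and we can read a coloring from this field.

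The third ingredient is recursion. The configuration is almost a tetrahedron, and a copy of it can be substituted for each of its own five tetrahedra. After $k$ rounds there are $5^k$ places for chains. In a positive instance all of them are cheap, and in a negative instance at most $4^k$ are. Recursive amplification of an obstruction is familiar from separation problems, see for instance \cite{PT}.

We must keep track of the coordinates. We say that rational data have {\em length} $\beta$ if each numerator and denominator has absolute value at most $2^\beta$. All small parameters and all generic perturbations will be chosen by the next lemma. Its first part is essentially Lemma 1.4 in the arXiv version of \cite{BDR}.

\begin{lemma}\label{small}
Consider rational polynomials whose degree and number of variables are bounded by a constant. There is a constant $C$ such that:
\begin{enumerate}
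\item A polynomial in $\eta$ with coefficients of length $\beta$ has constant sign for $0<\eta\le2^{-C\beta}$.
\item Given $N$ nonzero polynomials, and more than $CN$ candidate values for each variable that occurs, one can select in polynomial time values at which none of the polynomials vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the lowest nonzero term dominates. In (2) fix the variables one at a time. At each step only boundedly many values turn a given nonzero polynomial into the zero polynomial.
\end{proof}

Section \ref{blocks} develops rounding, substitution and the twisted frame. Section \ref{trans} encodes the coloring problem and proves Theorem \ref{main}. Section \ref{concl} proves Corollary \ref{coro} and states what remains open.

\section{Basic Building Blocks}\label{blocks}

A dissection or triangulation of a finite point set $X$ is one of $\conv X$ whose simplices have their vertices in $X$. We recognize triangulations by a standard criterion \cite[Section 4.5]{DRS}.

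\begin{lemma}\label{criterion}
Let $\mathcal T$ be a finite family of tetrahedra contained in a $3$-polytope $P$. Suppose that every facet of a member either lies in $\partial P$, or is a facet of exactly one other member, which lies on its opposite side. If some generic point of $P$ lies in exactly one member, then the members cover $P$ and meet face to face.
\end{lemma}

In our applications some triangular facet of $P$ contains no further points of the configuration and belongs to exactly one member. A generic point close to that facet is then covered once. The criterion also shows that a triangulation of a simplicial polytope survives any displacement of the vertices that preserves the nonzero orientations of quadruples.

\subsection{Rounding a Dissection}

A triangle is {\em free} in a set of tetrahedra if it meets the interior of none of them. Every facet of a tetrahedron of a dissection is free in that dissection.

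\begin{lemma}\label{round}
There is a constant $C$ with the following property. Let $X\subset\R^3$ be a finite set of length $\beta$ that does not lie in a plane. Let $Y$ be finite, and let $\pi:Y\to X$ be a surjection that moves each point by at most $2^{-C\beta}$. If $\mathcal D$ is a dissection of $Y$, then the nondegenerate images of its tetrahedra form a dissection $\pi(\mathcal D)$ of $X$. If a triangle with vertices in $Y$ is free in $\mathcal D$, then its image is free in $\pi(\mathcal D)$.
\end{lemma}

We call such a map $\pi$ a {\em rounding}.

\begin{proof}
The planes spanned by $X$ cut $\conv X$ into chambers. There is an $r=2^{-O(\beta)}$ with two properties. First, each chamber contains a ball of radius $r$. Second, if the hull of at most three points of $X$ meets the interior of a tetrahedron spanned by $X$, then it contains the center of a ball of radius $r$ inside that tetrahedron. Indeed, the barycenter of a maximal affinely independent set of vertices of the chamber, or of the intersection, is an interior point of length $O(\beta)$.

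Let $\pi$ move points by at most $r/2$. If two compact convex sets have Hausdorff distance at most $r/2$ and one contains a ball of radius $r$, then the center of the ball is interior to the other.

Consider a chamber and the center $x$ of its ball. Then $x\in\conv Y$, so $x$ lies in some $\sigma\in\mathcal D$. The image of $\sigma$ meets the interior of the chamber. It is therefore nondegenerate and contains the chamber. If the images of two tetrahedra contained the chamber, then $x$ would be interior to both tetrahedra, which is impossible. So $\pi(\mathcal D)$ is a dissection.

If the image of a triangle meets the interior of $\pi(\sigma)$, take the center of a ball as in the second property. The triangle has a point within $r/2$ of this center. After halving the permitted displacement once more, that point is interior to $\sigma$.
\end{proof}

\subsection{Wedges and Patterns}

A {\em wedge} is a tetrahedron $W=(a,b,q,q')$ with ordered vertices. Its {\em hinge} is the edge $(q,q')$. Its {\em outer facets} are $(a,q,q')$ and $(b,q,q')$, and its {\em walls} are $(a,b,q)$ and $(a,b,q')$. A {\em marked polytope} is a simplicial $3$-polytope $P$ with a family of wedges spanned by its vertices, such that all outer facets are facets of $P$ and no wedge contains the hinge of another.

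\begin{definition}\label{pattern}
A {\em pattern} in a wedge $\Delta$ is a finite set $X$ with a deformation $X(\eta)$, $X(0)=X$, subject to the following conditions.
\begin{enumerate}
\item $X$ contains the vertices of $\Delta$. Every other point of $X$ lies in the relative interior of an outer facet or of the hinge.
\item The vertices of $\Delta$ do not move. The homogeneous coordinates of all points are rational polynomials in $\eta$ of degree at most $3$.
\item For small $\eta>0$, $X(\eta)$ is the vertex set of a simplicial polytope. Its facets are the two walls of $\Delta$ and the deformed triangles of fixed triangulations of the two outer facets.
\end{enumerate}
\end{definition}

An example is the {\em chain pattern}. In homogeneous barycentric coordinates with respect to $\Delta=(a,b,q,q')$, it consists of $a$, $b$ and
\[
u_j(\eta)=\bigl(-\eta j(m+1-j),\ -\eta j(m+1-j),\ m+1-j,\ j\bigr),\qquad 0\le j\le m+1 .
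\]
The $u_j$ run from $q$ to $q'$ along a convex arc in the plane through the hinge and the midpoint of $(a,b)$. The facets other than the walls are $(a,u_j,u_{j+1})$ and $(b,u_j,u_{j+1})$. The $m+1$ tetrahedra $(a,b,u_j,u_{j+1})$ form a triangulation.

\begin{proposition}[Substitution]\label{subst}
Let a marked polytope $P$ and a pattern $X$ in $\Delta$ have length $\beta$. In polynomial time one can find a small $\eta>0$ and, for each wedge $W$ of $P$, a projective map $\Lambda_W$ of $\Delta$ onto $W$ respecting the order of the vertices, with the following properties. Put
\[
Z=\vrt P\cup\bigcup_W\Lambda_W(X),\qquad Q_W=\Lambda_W(\conv X(\eta)),\qquad P'=\conv\Bigl(P\cup\bigcup_W Q_W\Bigr).
\]
\begin{enumerate}
\item $Z\cap W=\Lambda_W(X)$ for each $W$.
\item $P'$ is simplicial and has length $O(\beta)$. Its facets arise from those of $P$ by replacing the outer facets of each $W$ with the facets of $Q_W$ other than the walls of $W$.
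\item If a triangulation of $P$ contains all wedges, then replacing each $W$ with a triangulation of $Q_W$ gives a triangulation of $P'$.
\item Setting $\eta=0$ is a rounding $\vrt P'\to Z$. There is also a rounding $Z\to\vrt P$ that fixes $\vrt P$. For $W=(a,b,q,q')$ it sends the points in the relative interiors of $(a,q,q')$, $(b,q,q')$ and $(q,q')$ to $a$, $b$ and $q$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
In homogeneous barycentric coordinates with respect to $\Delta$ and $W$, let
\[
\Lambda_W(y_1,y_2,y_3,y_4)=(y_1,y_2,\zeta y_3,\zeta^2y_4).
\]
The second map in (4) moves points by at most $2^{O(\beta)}\zeta$, so it is a rounding for a suitable $\zeta=2^{-O(\beta)}$. Fix this $\zeta$. Then choose $\eta=2^{-O(\beta)}$ so that the first map is a rounding, and so that all orientations of the deformed points have their limiting signs for $\eta\to0^+$ (Lemma \ref{small}). This gives (4) and the bound on the length.

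A new point that comes from a wedge $W'\ne W$ lies in the relative interior of a face of $P$ containing the hinge of $W'$. If it belonged to $W$, then so would all vertices of that face. This is excluded, and (1) follows.

Each triangle listed in (2) tends, as $\eta\to0$, to a nondegenerate triangle in a facet $F$ of $P$. Points whose limits are not on $F$ lie strictly on its inner side. If $F$ is not an outer facet, the only points of $Z$ on $F$ are its vertices. If $F$ is an outer facet of $W$, the points of $Z$ on $F$ belong to $\Lambda_W(X)$, and Definition \ref{pattern}(3) takes care of them. So each listed triangle is a facet of $P'$. The listed triangles form a closed surface, so there are no other facets.

Finally, the walls of $W$ are facets of $Q_W$, and $Q_W$ lies on the same side of them as $W$. Hence (3) follows from (2) and Lemma \ref{criterion}.
\end{proof}

\subsection{The Twisted Frame}\label{frame}

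We use homogeneous coordinates $(x,s,t)\in\R^2\times\R\times\R$, taken up to positive factors, with affine chart $x_1+x_2+s+2t=1$. Plane vectors named $a$, $b$, $\theta$ also stand for the {\em $A$-point} $(a,1,0)$, the {\em $B$-point} $(b,0,1)$ and the {\em $L$-point} $(\theta,0,0)$, respectively. Let
\begin{gather*}
a_1=(0,0),\quad a_2=(1,0),\quad a_3=(0,1),\qquad
b_1=(1,0),\quad b_2=(-1,1),\quad b_3=(0,-1),\\
\theta_0,\dots,\theta_5=(4,-3),\ (3,-2),\ (3,-1),\ (-2,3),\ (-3,4),\ (-4,5).
\end{gather*}
The indices of $a_i$ and $b_i$ are read modulo $3$. Put $S=\conv\{a_1,a_2,a_3\}$ and $S'=\conv\{b_1,b_2,b_3\}$. {\em Side $i$} of $S$ is the edge $(a_i,a_{i+1})$, with direction $e_i=a_{i+1}-a_i$. The essential feature of these coordinates is that $b_i=e_i$ as plane vectors.

The $\theta_j$ lie in the half-plane $x_1+x_2>0$ in counterclockwise order. No two of the twelve vectors $e_i$, $b_i-b_{i-1}$, $\theta_j$ are parallel. Moreover,
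\begin{equation}\label{signs}
\det(\theta,e_i)>0,\quad \det(\theta,b_i-b_{i-1})>0\qquad\text{for } i=1,2,3,\ \ \theta\in\{\theta_i,\theta_{i+1}\}.
\end{equation}
The six pairs of determinants are $(2,5),(1,4)$; $(2,1),(1,4)$; $(2,1),(3,2)$.

From now on $\Delta$ is the wedge $(a_1,b_3,\theta_0,\theta_5)$. Its outer facets are $F_A\subset\{t=0\}$ and $F_B\subset\{s=0\}$. The sets $S\setminus\{a_1\}$ and $S'\setminus\{b_3\}$ lie in their respective relative interiors, and the $\theta_j$ lie on the hinge. Define five wedges
\begin{gather*}
W_0=(a_1,b_3,\theta_0,\theta_1),\qquad W_4=(a_1,b_3,\theta_4,\theta_5),\\
W_i=(a_i,b_i,\theta_i,\theta_{i+1})\quad(i=1,2,3),
\end{gather*}
and six further tetrahedra
\[
U_i=(a_i,b_{i-1},b_i,\theta_i),\qquad V_i=(a_i,a_{i+1},b_i,\theta_{i+1})\qquad(i=1,2,3).
\]

We work with such tetrahedra in the plane, as in the Cayley trick \cite{HRS}. The {\em slice} of a tetrahedron is the section $s=t=1$ of the cone over it. This is the possibly unbounded polygon
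\[
\conv(\text{its $A$-points})+\conv(\text{its $B$-points})+\cone(\text{its $L$-points}).
\]
The facets not contained in $F_A\cup F_B$ correspond to the sides of the slice. Two tetrahedra lie on opposite sides of such a common facet exactly when their slices do.

In the sequence
\begin{equation}\label{eleven}
W_0,\ U_1,\ W_1,\ V_1,\ U_2,\ W_2,\ V_2,\ U_3,\ W_3,\ V_3,\ W_4
\end{equation}
the slices are cones and half-strips, and consecutive ones share a ray. By (\ref{signs}), the earlier slice lies to the right of this ray and the later one to the left. The first and last rays correspond to the walls of $\Delta$. The remaining sides are $a_i+[b_{i-1},b_i]$ and $[a_i,a_{i+1}]+b_i$. Again by (\ref{signs}), the slices of $U_i$ and $V_i$ lie to their right. These six sides correspond to the lateral facets of a Sch\"onhardt polytope with bases $S$ and $S'$, which the eleven tetrahedra surround.

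The facets of (\ref{eleven}) in $F_A$, together with $S$, triangulate $F_A$. Likewise, those in $F_B$, together with $S'$, triangulate $F_B$. We call these the {\em coarse triangulations}.

\begin{lemma}\label{coarse}
There are rational concave piecewise linear functions $\varphi$ on $F_A$ and $\psi$ on $F_B$ that vanish at the vertices of $\Delta$ and whose domains of linearity are the coarse triangles.
\end{lemma}

\begin{proof}
Each coarse triangulation has only two interior vertices. At each of them choose positive weights on the incident edges that are in equilibrium. Scale the two choices to agree on the edge joining the two vertices, and give all other interior edges weight $1$. Maxwell's lifting (see \cite[Section 13]{RG}) turns these weights into a function that is strictly concave across every interior edge. Subtracting an affine function makes it vanish at the three corners.
\end{proof}

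We extend $\varphi$ and $\psi$ homogeneously. Then $\varphi(a)$ is an affine function of $a\in S$, and $\psi(b)$ is an affine function of $b\in S'$.

\section{The Transformation from Coloring}\label{trans}

An instance of {\em grid coloring} is an $M\times M$ grid graph, $M\ge2$, in which some edges are labeled $=$ or $\ne$. A coloring of its vertices with $0,1,2$ is {\em valid} if it respects all labels. Deciding whether a valid coloring exists is NP-complete. Indeed, $3$-colorability of planar graphs is NP-complete \cite{GJS}, and a planar graph can be represented as a minor of a grid in polynomial time, for example through a visibility representation \cite{TT}. Label the edges inside the branch sets with $=$, and label one grid edge for each edge of the graph with $\ne$. We fix an instance for the rest of this section.

\subsection{The Coloring Pattern}

Place a scaled copy of the grid in the square $[1/8,1/4]^2\subset S$. Let $A$ consist of the grid points and the corners $a_1,a_2,a_3$. Each grid edge is the diameter of a closed disk that contains no other point of $A$. Perturb the grid points, preserving this property, so that no four points of $A$ are cocircular and
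\begin{itemize}
\item[(G)] a segment joining two points of $A$ is parallel to no other such segment, to no $\theta_j$, and to no $b_i-b_{i-1}$.
\end{itemize}
The Delaunay triangulation $T$ of $A$ contains all grid edges. We extend functions on $A$ to $S$ linearly over the triangles of $T$.

Let $f$ take the values $x_1^2+x_2^2-x_1-x_2$ on $A$. It vanishes at the corners and is strictly convex across every interior edge of $T$. Let $J$ be the counterclockwise rotation by a right angle, so that $\det(d,Jw)=d\cdot w$. For each triangle $\tau$ of $T$ put $b_\tau=J\nabla f|_\tau$. Since $0$ is interior to $S'$, we may multiply $f$ by a small positive constant so that all $b_\tau$ are interior to $S'$.

A {\em local coloring} of $\tau$ is a map $c$ from its vertices to $\{0,1,2\}$ that vanishes at corners of $S$ and respects the labels on the edges of $\tau$. For a small $\gamma>0$ put
\[
b_{\tau,c}=J\nabla(f+\gamma c)|_\tau .
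\]
Let $B$ consist of $b_1,b_2,b_3$ and all the $b_{\tau,c}$. The point set of our pattern is
\[
X=A\cup B\cup\{\theta_0,\dots,\theta_5\},
\]
where the three parts are taken as $A$-, $B$- and $L$-points.

We need one more genericity property. A {\em track} is a segment joining two points of $A$, or a ray from a point of $A$ in a direction $\theta_j$. We give the vector $b_{\tau,c}$ the {\em class} $\tau$, the vector $b_i$ the class $i\in\{1,2,3\}$, and the zero vector the class $0$. Class $\tau$ {\em owns} the three edges of $\tau$, class $i$ owns side $i$, and class $0$ owns the three sides of $S$.

\begin{lemma}\label{tracks}
The values of $f$ at the grid points can be perturbed, and $\gamma$ can be chosen, so that:
\begin{enumerate}
\item All $b_{\tau,c}$ are interior to $S'$, and $f+\gamma c$ is strictly convex across all interior edges of $T$ for every $c:A\to\{0,1,2\}$.
\item If $v,v'$ have different classes and $\det(d,v-v')=0$ for the direction $d$ of a track, then both classes own that track.
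\end{enumerate}
The set $X$ has $O(M^2)$ points, has length $O(\log M)$, and is computable in polynomial time.
\end{lemma}

In particular, vectors of different classes are distinct.

\begin{proof}
For two of the classes $0,1,2,3$, property (2) follows from (G) and the choice of the $\theta_j$. In the other cases take $\gamma=0$ at first, and let $v=b_\tau$. Write $d=\sum\lambda_a a$ with $\sum\lambda_a=0$ and $\lambda$ supported on the vertices of $\tau$. Then $\det(d,b_\tau)=\sum\lambda_af(a)$. Thus $\det(d,v-v')$ is an affine function of the values of $f$ at the grid points. Suppose that it vanishes identically.

If $v'=b_{\tau'}$, define $\lambda'$ in the same way. Then $\lambda-\lambda'$ is an affine dependence supported on the three corners, so it is zero. Hence $d$ is parallel to a common edge of $\tau$ and $\tau'$. If $v'=0$ or $v'=b_i$, then $\lambda$ is supported on corners, so $d$ is parallel to an edge of $\tau$ that is a side of $S$. For $v'=b_i$ the constant term gives $\det(d,e_i)=0$, so this is side $i$. In each case (G) shows that the track is that very edge, and both classes own it.

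By Lemma \ref{small}(2), a small perturbation of $f$ makes all the other determinants nonzero. By Lemma \ref{small}(1), they stay nonzero, and (1) holds, for a suitable $\gamma=M^{-O(1)}$. The whole construction has a bounded number of stages, each with polynomially many conditions of bounded degree in boundedly many variables. This gives the last assertion.
\end{proof}

\subsection{Using the Coloring Pattern}

\begin{proposition}\label{sound}
Let $\mathcal D$ be a set of tetrahedra with vertices in $X$ and disjoint interiors, whose union contains the triangle $S\subset F_A$. If each of $W_1,W_2,W_3$ has a wall that is free in $\mathcal D$, then a valid coloring exists.
\end{proposition}

\begin{proof}
Call a facet of a member of $\mathcal D$ a {\em cell} if it lies in $F_A$. In the plane of the points $(p,1,0)$, the cells are convex regions bounded by tracks. They have disjoint interiors and cover $S$. The fourth vertex of the tetrahedron over a cell is a $B$-point, the {\em apex} of the cell. Define a piecewise constant vector field $v$ on the plane: inside $S$ it is the apex of the cell, and outside $S$ it is $0$.

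Cut the boundaries of the two-dimensional polygons $K\cap S$, where $K$ is a cell, into nonoverlapping segments such that $v$ is constant along either side of each. Orient each segment. Let $d$ be its vector, and let $v_l,v_r$ be the values of $v$ on its left and right. We claim that
\begin{equation}\label{jump}
\det(d,v_l-v_r)\ge0 .
\end{equation}
Let $p$ be a relative interior point of the segment.

\smallskip\noindent{\em Segments inside $S$.}
If (\ref{jump}) fails, then $u=v_r-v_l$ points to the left. For small $\lambda>0$, the points $p+\lambda u$ and $p-\lambda u$ are interior to the left and right cell, respectively. Then
\[
(p+\lambda u,1,0)+2\lambda(v_l,0,1)=(p-\lambda u,1,0)+2\lambda(v_r,0,1)
\]
is interior to two members of $\mathcal D$, a contradiction.

\smallskip\noindent{\em Segments on side $i$.}
Orient the segment like $e_i$. Then $v_r=0$, and $p=a_i+\lambda e_i$ with $\lambda>0$. Suppose that $\det(e_i,v_l)<0$. The line $\R e_i$ passes through the vertex $b_i$ of $S'$ and through the interior of $S'$, and $b_{i-1}$ lies on its right. Since $v_l\in S'$,
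\[
b_i-v_l=\alpha e_i+\alpha'(b_i-b_{i-1})\qquad\text{with }\alpha\ge0,\ \alpha'>0 .
\]
Let $(a_i,b_i,\theta)$ be a free wall of $W_i$, and write $v_l-b_i=\mu\theta-\mu'e_i$. By (\ref{signs}),
\[
\mu=\frac{\det(v_l,e_i)}{\det(\theta,e_i)}>0,\qquad
\mu'=\frac{\det(\theta,b_i-v_l)}{\det(\theta,e_i)}>0 .
\]
The identity
\[
\mu'(p,1,0)+\lambda(v_l,0,1)=\mu'(a_i,1,0)+\lambda(b_i,0,1)+\lambda\mu(\theta,0,0)
\]
shows that the open segment from $p$ to the apex $v_l$ meets the relative interior of the wall. It does so transversally, because $e_i$ is not parallel to $\theta$. The intersection therefore persists when $p$ moves slightly into the interior of its cell. The open segment then lies in the interior of a member of $\mathcal D$. This contradicts the freeness of the wall, and (\ref{jump}) is proved.

\smallskip\noindent{\em Equality holds everywhere.}
Sum the left side of (\ref{jump}) over all segments, and collect the terms by polygons. Each polygon $K\cap S$ contributes zero, since $v$ is constant on it and its counterclockwise edge vectors add up to zero. As all terms are nonnegative,
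\begin{equation}\label{tight}
\det(d,v_l-v_r)=0\qquad\text{for every segment.}
\end{equation}

\smallskip\noindent{\em The field is constant on the triangles of $T$.}
Every segment lies on a track. By (\ref{tight}) and Lemma \ref{tracks}(2), the region where $v$ has a given class is bounded by tracks that this class owns. For the classes other than $0$ this region lies in $S$. So it is empty for the classes $1,2,3$, and for class $\tau$ it is either empty or $\tau$. The regions cover $S$. Hence $v$ has class $\tau$ throughout each triangle $\tau$.

Suppose that $\tau$ has no edge on $\partial S$. A cell meeting the interior of $\tau$ cannot reach into a neighboring triangle, so it is contained in $\tau$. Its vertices then belong to $A$, and it equals $\tau$. Suppose instead that $\tau$ contains side $i$. Since $f+\gamma c$ vanishes on that side, all vectors of class $\tau$ are parallel to $e_i$. By (\ref{tight}), $v$ could jump inside $\tau$ only along a track parallel to $e_i$, and by (G) there is none. In both cases $v=b_{\tau,c_\tau}$ on all of $\tau$, for some local coloring $c_\tau$.

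\smallskip\noindent{\em The coloring.}
For a common edge $(a,a')$ of $\tau$ and $\tau'$, equation (\ref{tight}) says that
\[
c_\tau(a')-c_\tau(a)=c_{\tau'}(a')-c_{\tau'}(a).
\]
These differences assign integers to the oriented edges of $T$, with sum zero around each triangle. Since $S$ is simply connected, they are the differences of a function $h:A\to\mathbb Z$. The difference is $0$ along an edge labeled $=$, and it is $\pm1$ or $\pm2$ along an edge labeled $\ne$. Thus $h\bmod3$ is a valid coloring.
\end{proof}

\subsection{Deforming and Triangulating the Coloring Pattern}

Let $g(b)$ be $|b|^2$ minus the affine function that agrees with it at $b_1,b_2,b_3$. Perturb the values of $g$ at the other points of $B$, by Lemma \ref{small}, so that no nonzero orientation of the lifted points $(b,g(b))$ changes, and so that four lifted points are coplanar only if their projections are collinear. For every $B_0$ with $\{b_1,b_2,b_3\}\subseteq B_0\subseteq B$, the lower hull of the lifted $B_0$ then gives a triangulation $T(B_0)$ of $S'$ with vertex set $B_0$.

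Define the deformation of $X$ by
\begin{equation}\label{deform}
\begin{aligned}
a(\eta)&=\bigl(a,\ 1,\ -\eta^2\varphi(a)+\eta^3f(a)\bigr),\\
b(\eta)&=\bigl(b-\eta J(b-b_3),\ -\eta^2\psi(b)+\eta^3g(b),\ 1\bigr),\\
\theta(\eta)&=\bigl(\theta,\ -\eta^2\psi(\theta),\ -\eta^2\varphi(\theta)\bigr).
\end{aligned}
\end{equation}
It has length $O(\log M)$ and fixes the vertices of $\Delta$. The linear term applies a similarity to $B$ that slightly untwists the Sch\"onhardt polytope. The higher terms bend the outer facets of $\Delta$ outward.

\begin{lemma}\label{convex}
For $B_0$ as above and small $\eta>0$, the deformed points of $A\cup B_0\cup\{\theta_0,\dots,\theta_5\}$ are the vertices of a simplicial polytope $Q(B_0)$. Its facets are the walls of $\Delta$, the coarse triangles other than $S$ and $S'$, and the triangles of $T$ and of $T(B_0)$. In particular, $X$ is a pattern.
\end{lemma}

\begin{proof}
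The listed triangles form a closed surface. It suffices to show that each has all other points strictly on its inner side. For the walls this is true at $\eta=0$.

Take a listed triangle in $F_A$ and a fourth point. If the point is not in $F_A$, the assertion is again true at $\eta=0$. Otherwise the determinant of the four deformed points is $\eta^2$ times the determinant of the original points lifted by $-\varphi$, plus $O(\eta^3)$. By Lemma \ref{coarse} this has the required sign, unless all four points lie in $S$. In that case $\varphi$ is affine on them, and the determinant is $\eta^3$ times that of the points lifted by $f$. It has the required sign because $f$ is strictly convex across the edges of $T$.

The same argument applies to $F_B$, with $\psi$, $g$ and $T(B_0)$. In the last case the similarity only contributes a factor $1+\eta^2$.
\end{proof}

\begin{proposition}\label{complete}
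If a valid coloring exists, then for small $\eta>0$ the polytope $\conv X(\eta)$ has a triangulation of size at most $|X|^2$ that contains the five deformed wedges $W_0,\dots,W_4$.
\end{proposition}

\begin{proof}
We proceed in three steps. In the first two we fill the Sch\"onhardt polytope using a reciprocal diagram of $T$ in the sense of Maxwell.

\smallskip\noindent{\em The reciprocal diagram.}
Extend the valid coloring $c$ by $0$ at the corners, and put $v_\tau=b_{\tau,c}$. Add an exterior face $o_i$ beyond side $i$, and put $v_{o_i}=b_i$. Let $B_0$ be the set of all these vectors. If an oriented edge of $T$ has vector $e$, left face $l$ and right face $r$, then
\begin{equation}\label{recip}
v_r-v_l=\lambda e\qquad\text{for some }\lambda>0 .
\end{equation}
For an interior edge this holds because the gradient of the convex function $f+\gamma c$ jumps by a positive multiple of $-Je$. For side $i$ it holds because $v_l$ is a point of $\R e_i$ interior to $S'$, while $v_r=e_i$.

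Walk counterclockwise around a vertex $a$ of $T$. By (\ref{recip}), the steps between the vectors of successive faces are negative multiples of the edges leaving $a$, in counterclockwise order. So these vectors are the vertices of a strictly convex polygon $C_a$, traversed counterclockwise. At a corner $a_i$ the walk goes from $o_i$ to $o_{i-1}$ and the steps turn by less than $\pi$ in total. There the polygon is closed by the side from $b_{i-1}$ to $b_i$.

\smallskip\noindent{\em A triangulation of $\Delta$.}
Apply only the linear term of (\ref{deform}), so that all points stay on $F_A\cup F_B$. The difference (\ref{recip}) becomes $u=\lambda(e-\eta Je)$. Since $\det(u,e)=\lambda\eta|e|^2>0$, it now points strictly to the right of $e$. Take the eleven tetrahedra (\ref{eleven}) together with the following ones:
\begin{enumerate}
\item[(i)] each triangle $\tau$ of $T$, joined to $v_\tau$;
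\item[(ii)] each edge of $T$, joined to the corresponding segment $[v_l,v_r]$;
\item[(iii)] each vertex $a$ of $T$, joined to the triangles of a triangulation of $C_a$.
\end{enumerate}
We check Lemma \ref{criterion} on the slices. Let $[a,a']$ be an edge with vector $e$. The slice of its tetrahedron (ii) is the parallelogram $[a,a']+[v_l,v_r]$.

This parallelogram lies to the right of its side $[a,a']+v_l$ and to the left of its side $[a,a']+v_r$. Across each of these sides lies a triangle of type (i), or the half-strip of $V_i$ if the face is $o_i$. The parallelogram lies to the left of its side $a+[v_l,v_r]$. The polygon $a+C_a$ lies to the right, since its counterclockwise boundary runs from $v_r$ to $v_l$. The side at $a'$ is treated by reversing the edge.

The side $a_i+[b_{i-1},b_i]$ has $a_i+C_{a_i}$ on its left and the half-strip of $U_i$ on its right. Each diagonal of a polygon $C_a$ separates two slices of type (iii). The rays were matched in Section \ref{frame}. This accounts for all sides, so we have a triangulation of $\Delta$. It induces $T$ on $S$, some triangulation $T'$ with vertex set $B_0$ on $S'$, and the coarse triangles on the rest of $F_A\cup F_B$.

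\smallskip\noindent{\em Passing to convex position.}
The determinants of all these tetrahedra have order $1$ or $\eta$. Adding the remaining terms of (\ref{deform}) therefore changes none of their signs. By Lemma \ref{convex}, the only unmatched triangles that may fail to be facets of $Q(B_0)$ are those of $T'$.

We close this gap by Lawson's flips \cite{Law}. Unless $T'=T(B_0)$, the lifting of $T'$ by $g$ is strictly concave at some edge. By the choice of $g$, the circumscribed closed disk of one triangle at this edge contains the opposite vertex of the other. So the two triangles form a strictly convex quadrilateral, and the edge can be flipped. The flip lowers the lifted surface by attaching one tetrahedron on the side away from those already present. After finitely many flips we reach $T(B_0)$. Lemma \ref{criterion} now gives a triangulation of $Q(B_0)$.

Add the points of $B\setminus B_0$ one at a time, joining each to the facets it sees. The result is a triangulation of $\conv X(\eta)$ that contains the five wedges. By Euler's formula its size is $|X|-3$ plus the number of interior edges, which is at most $|X|^2$.
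\end{proof}

\subsection{Constructing the Polytope}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu=|X|$. For an integer $k\ge1$ to be chosen below, put
\[
\rho=(4/5)^k,\qquad m=\lceil\nu^2/\rho\rceil .
\]

\smallskip\noindent{\em The construction.}
Let $P_0$ be a tetrahedron, marked with itself as its only wedge. For $0\le j<k$, obtain $P_{j+1}$ from $P_j$ by substituting the coloring pattern (Proposition \ref{subst}). The copies of $W_0,\dots,W_4$ in $Q_W$ are the {\em children} of $W$, and the children of all wedges of $P_j$ are the wedges of $P_{j+1}$.

This makes $P_{j+1}$ a marked polytope. The outer facets of a child are coarse triangles, so they are facets. Its hinge has an endpoint that belongs only to its own copy of the pattern, and within one copy no wedge contains the hinge of another.

Obtain $P_{k+1}$ from $P_k$ by substituting the chain pattern, with $m$ new vertices, into each of the $5^k$ wedges. Finally, use Lemma \ref{small}(2) to move the vertices to nearby points of a fine cubic grid, so that no four are coplanar, no nonzero orientation changes, and moving them back is a rounding. Call the result $P$. It has the same facets as $P_{k+1}$, and its number $n$ of vertices satisfies
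\begin{equation}\label{count}
5^km\le n\le5^k(m+\nu)\le2\nu^2(25/4)^k .
\end{equation}
Each of the $k+2$ steps multiplies the bound on the length by at most a constant. So, after scaling, $P$ has integer coordinates of length $2^{O(k)}\log\nu$. It is computed in time polynomial in $\nu$ and $2^k$.

\smallskip\noindent{\em Positive instances.}
Suppose that a valid coloring exists. By Propositions \ref{complete} and \ref{subst}(3) and induction, $P_k$ has a triangulation that contains all its wedges and has size at most $1+\nu^2(1+5+\dots+5^{k-1})\le5^k\nu^2$. Each chain adds $m$ tetrahedra, and the final perturbation preserves the triangulation. So $P$ has a triangulation of size at most
\begin{equation}\label{yes}
5^k(m+\nu^2)\le(1+\rho)\,n .
\end{equation}

\smallskip\noindent{\em Negative instances.}
Suppose that no valid coloring exists, and let $\mathcal D$ be any dissection of $P$. Let $Z_j$ be the set $Z$ of the substitution into $P_j$. The roundings
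\[
\vrt P\to\vrt P_{k+1}\to Z_k\to\vrt P_k\to\dots\to Z_0\to\vrt P_0
\]
turn $\mathcal D$ successively into dissections $\mathcal D_j$ of $P_j$ and $\mathcal D_j'$ of $Z_j$. They preserve free triangles. Call a wedge of $P_j$ {\em alive} if one of its walls is free in $\mathcal D_j$.

A wall of a child of $W$ is spanned by an $A$-point, a $B$-point and an $L$-point of the pattern. By Proposition \ref{subst}(4) it rounds to a wall of $W$. Hence the parent of an alive wedge is alive.

Suppose that all five children of a wedge $W$ of $P_j$ are alive. Identify $W$ with $\Delta$ by means of $\Lambda_W$. Then each of $W_0,\dots,W_4$ has a wall that is free in $\mathcal D_j'$. Let $(a_1,b_3,\theta)$ and $(a_1,b_3,\theta')$ be such walls of $W_0$ and $W_4$. The tetrahedron $(a_1,b_3,\theta,\theta')$ contains $S$. Two of its facets are free and the other two lie in $\partial P_j$, so it is a union of members of $\mathcal D_j'$. By Proposition \ref{subst}(1), these members have their vertices in $X$. Proposition \ref{sound} now yields a valid coloring, a contradiction. Thus every wedge has at most four alive children, and at most $4^k$ wedges of $P_k$ are alive.

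Let $W=(a,b,q,q')$ be a wedge of $P_k$ that is not alive, and let $u_1,\dots,u_m$ be the new vertices of its chain. No member of $\mathcal D$ contains $a$, $b$ and some $u_j$, because the free triangle $(a,b,u_j)$ would round to the wall $(a,b,q)$. Lemma \ref{chain}, applied at $a$ and at $b$, therefore gives $2(m-1)$ distinct tetrahedra. Each has at least two vertices among $u_1,\dots,u_m$ and at least one vertex from $P_k$, so it is not counted for any other chain. Consequently
\begin{equation}\label{no}
|\mathcal D|\ge2(m-1)(5^k-4^k)\ge2(1-\rho)\,\frac{m-1}{m+\nu}\,n\ge2(1-\rho)^2n\ge(2-4\rho)\,n .
\end{equation}

\smallskip\noindent{\em The choice of $k$.}
The ratio of the bounds (\ref{no}) and (\ref{yes}) is at least $2-6\rho$. Since $(25/4)(4/5)^9<0.84$, inequality (\ref{count}) gives $n\rho^9\le2\nu^2(0.84)^k$. Hence some $k=O(\log\nu)$ makes $6\rho<n^{-1/9}$. For this $k$ the transformation runs in polynomial time, which proves parts (1) and (2).

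For part (3), choose a constant $k$ with $6\rho<\varepsilon$. The coordinates are then integers of length $O(\log\nu)$, so they are bounded by a polynomial in $n$.
\end{proof}

\section{Related Problems and Conclusions}\label{concl}

\begin{proof}[Proof of Corollary \ref{coro}]
(1) Every dissection of a $3$-polytope with $n$ vertices has at least $n-3$ tetrahedra \cite{EPW,DST}, and coning gives a triangulation with at most $2n-7$. So the ratio $2$ is achievable for both problems. Theorem \ref{main} excludes every smaller constant.

(2) A full-dimensional simplex spanned by vertices of a join $P*Q$ is the join of full-dimensional simplices of $P$ and $Q$. A triangulation of $P*Q$ is therefore contained in the join of the triangulations it induces on the faces $P$ and $Q$, and hence equals that join. So the minimal size is multiplicative under joins. In particular, taking a pyramid does not change it.

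Let $r=\lfloor(d+1)/4\rfloor$. The join of $r$ copies of our polytope has dimension $4r-1$, and pyramids raise the dimension to $d$. The gap is at least $(2-6\rho)^r$, which exceeds $2^r-\varepsilon$ for a large constant $k$.

(3) Triangulations can be verified in polynomial time \cite{BDR}, so the problem is in NP. For hardness take $P_1$ with its wedges $W_1,W_2,W_3$. If a valid coloring exists, Proposition \ref{complete} gives a triangulation containing them. Conversely, such a triangulation rounds to a dissection of $Z_0$ in which their walls are free. Since $Z_0$ is a projective copy of $X$, Proposition \ref{sound} gives a valid coloring.
\end{proof}

\noindent{\bf Remarks:}

1) For simplicial $3$-polytopes, Theorem \ref{main} and the algorithm of \cite{CFW} show that the best polynomial-time ratio for minimal triangulations has the form $2-n^{-\Theta(1)}$, unless $P=NP$. We have not determined the exponent, which lies between $1/9$ and $1/2$. Is the ratio $2-n^{-\delta}$ NP-hard for every $\delta<1/2$?

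2) The number three in Corollary \ref{coro}(3) is the smallest possible, because two tetrahedra that meet in a common face always extend to a triangulation. Choose an affine function $\ell$ that separates them and vanishes on each exactly in the common face. Lifting their vertices by $|\ell|$ gives a regular subdivision that has both as cells. Refine it to a triangulation, and add the remaining vertices one at a time.

3) We do not know the exact approximation threshold in any fixed dimension $d\ge4$. Corollary \ref{coro}(2) gives only a lower bound.

\end{document}
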